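\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\nul}{nullity}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}

\title[Index of minimal hypersurfaces of flat tori]{An index bound with coefficient of order $1/n$\\ for minimal hypersurfaces of flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed connected minimal hypersurface $M^n$ of a flat torus satisfies $\ind(M)\ge (b_1(M)-(2n-1))/\rho(n)$, where $\rho(n)\le 3n-3$ and $\rho(n)=2n+o(n)$. The denominator known before was $n(n+1)/2$, and ours is smaller for every $n\ge3$. The test functions are built from harmonic one-forms with values in a Clifford module and from a Hadamard matrix. The same denominator works for embedded minimal hypersurfaces of finite total curvature in $\R^{n+1}$.
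\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Known results}
Let $M^n$, $n\geq 2$, be a closed connected minimal hypersurface of a flat $(n+1)$-torus. For $n=2$, Ros \cite{Ros} proved that $\ind(M)\ge(b_1(M)-3)/3$. Ambrozio, Carlotto and Sharp \cite{ACS}, building on work of Savo \cite{Savo} and C.~Li \cite{CLi}, proved
\begin{equation}\label{eq:old}
\ind(M)\ \ge\ \frac{b_1(M)-(2n-1)}{n(n+1)/2}.
\end{equation}
For $n\ge4$ they assumed that the principal curvatures are distinct at some point. Mendes and Radeschi \cite{MR} extended the method to compact symmetric spaces. Kajigaya and Kunikawa \cite{KK} removed the assumption on the principal curvatures in the semisimple case, and they note that their argument also applies to flat tori. To our knowledge, \eqref{eq:old} without that assumption is the best bound for flat tori so far.

The denominator in \eqref{eq:old} is $\dim\Lambda^2\R^{n+1}$, the number of test functions attached to one harmonic form. It also appears in the estimates of C.~Li \cite{CLi} and J.~Li \cite{JLi} for hypersurfaces of finite total curvature in $\R^{n+1}$. In that setting it was recently lowered in two dimensions: to $3$ for $n=3$ by Chodosh and Gianocca \cite{CG}, using self-dual two-forms, and to $7$ for $n=7$ by J.~Li \cite{JLi}, using the Cayley form.

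\subsection*{New results}
We replace the quadratic denominator by a linear one in all dimensions. A \emph{Hadamard matrix} is a square matrix with entries $\pm1$ and orthogonal columns. Let $h(n)$ be the least integer $\ge n$ that is the order of a Hadamard matrix, and put
\[
\rho(n)=n+h(n)-1\quad(n\ne3),\qquad \rho(3)=3 .
\]
Every power of two is a Hadamard order (Sylvester), so $h(n)\le 2n-2$ and $\rho(n)\le3n-3$. For each prime $q\equiv3\pmod4$, the number $q+1$ is a Hadamard order (Paley). Hence $h(n)=n+o(n)$ and $\rho(n)=2n+o(n)$, by the prime number theorem in progressions. All multiples of four up to $2000$ are Hadamard orders (see \cite{EKLO}), so $\rho(n)\le 2n+2$ for $n\le 2000$.

\begin{thm}\label{thm:main}
Let $M^n$, $n\ge2$, be a closed connected manifold minimally immersed in a flat $(n+1)$-torus, one-sided or two-sided. Then
\begin{equation}\label{eq:main}
\ind(M)\ \ge\ \frac{b_1(M)-(2n-1)}{\rho(n)} .
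\end{equation}
In particular, $b_1(M)\le 3(n-1)\ind(M)+2n-1$. Moreover,
\begin{equation}\label{eq:null}
\ind(M)+\nul(M)\ \ge\ \frac{b_1(M)}{h(n+1)-1}.
\end{equation}
\end{thm}

For $n=2$, \eqref{eq:main} is Ros's bound. For every $n\ge3$ the denominator is strictly smaller than in \eqref{eq:old}:
\[
\begin{array}{c|cccccccc}
n&3&4&5&6&7&8&12&100\\ \hline
n(n+1)/2&6&10&15&21&28&36&78&5050\\
\rho(n)&3&7&12&13&14&15&23&199
\end{array}
\]
We do not improve the additive constant $2n-1$, and we do not claim that $\rho(n)$ is optimal. Combined with two results of \cite{CG}, the proof also gives the following.

\begin{thm}\label{thm:eucl}
Let $M^n\subset\R^{n+1}$, $n\ge3$, be a non-flat, complete, connected, embedded minimal hypersurface with $\int_M|A|^n<\infty$ and with $k$ ends. Then
\[
\ind(M)\ge \frac{b_1(M)+k-2}{\rho(n)}.
\]
\end{thm}

For $n\ne3,7$ the previous bound was $1+(b_1(M)+k-2)/\binom{n+1}2$ \cite[Theorem 1.1]{JLi}, so Theorem \ref{thm:eucl} improves the coefficient of $b_1(M)+k$. For $n=3,7$ the bounds of \cite{CG,JLi} are stronger than Theorem \ref{thm:eucl}.

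\subsection*{Method}
As in \cite{ACS}, the test functions come from $N\wedge\omega$, where $N$ is the unit normal and $\omega$ is a harmonic one-form. Chodosh and Gianocca \cite{CG} observed that one may add a constant four-form to the inner product of $\Lambda^2\R^{n+1}$, because this changes the second variation density only by a divergence. If the new quadratic form is nonnegative and has small rank, fewer test functions are needed.

We add two ideas. First, we let $\omega$ take values in a Clifford module $S$, in the spirit of the Hurwitz--Radon identities, and we use a matrix-valued four-form. A Hadamard matrix then gives a nonnegative form of rank $O(n)\dim S$, and $\dim S$ cancels in the dimension count (Section \ref{sec:alg}). Second, since fewer test functions give less information in the equality case, we recover the missing information by integrating over the nodal domains of a component of $N$ (Proposition \ref{prop:rigid}).

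The equality case leads to the space of harmonic forms whose covariant derivative commutes with the shape operator. We need its dimension to be at most $2n-1$. This is proved in \cite{ACS} when the principal curvatures are distinct at a point. In view of \cite{KK} we do not claim the removal of that assumption as new, but Section \ref{sec:kernel} contains a complete proof for flat tori.

\section{The algebraic construction}\label{sec:alg}

Let $W$ and $S$ be finite-dimensional Euclidean spaces. If $e_i$ is an orthonormal basis of $W$, the bivectors $e_i\wedge e_j$, $i<j$, are orthonormal. The wedge product of $\xi\in\Lambda^pW\otimes S$ and $\xi'\in\Lambda^qW\otimes S$ is regarded as an element of $\Lambda^{p+q}W\otimes S\otimes S$. Interior multiplication is denoted by $\iota$.

\begin{lem}\label{lem:alg}
Suppose that there is a Hadamard matrix of order $h\ge\dim W\ge2$. Then there are a Euclidean space $S\ne0$, a linear map $L_0:\Lambda^2W\otimes S\to\R^{h-1}\otimes S$ and a linear functional $\Phi_0$ on $\Lambda^4W\otimes S\otimes S$ such that
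\[
\la L_0\xi,L_0\xi'\ra=\la\xi,\xi'\ra+\Phi_0(\xi\wedge\xi')\qquad\text{for all }\xi,\xi'\in\Lambda^2W\otimes S .
\]
\end{lem}

\begin{proof}
Take $S=\Lambda^*W$ and $\gamma_i=e_i\wedge\cdot+\iota_{e_i}$. These operators are symmetric, $\gamma_i^2=1$, and $\gamma_i\gamma_j=-\gamma_j\gamma_i$ for $i\ne j$. Let $(\varepsilon_{ti})$ be the Hadamard matrix. For $i\ne j$ put
\[
v_{ij}=v_{ji}=h^{-1/2}(\varepsilon_{ti}\varepsilon_{tj})_{t=1}^h\in\R^h .
\]
Since the columns are orthogonal, these unit vectors lie in $(1,\dots,1)^\perp\cong\R^{h-1}$, and $\la v_{ij},v_{ik}\ra=0$ for distinct $i,j,k$. Define
\[
L_0(e_i\wedge e_j\otimes s)=v_{ij}\otimes\gamma_i\gamma_js\qquad(i\ne j).
\]
The right side is antisymmetric in $i,j$, so $L_0$ is well defined.

Let $\xi=e_i\wedge e_j\otimes s$ and $\xi'=e_k\wedge e_l\otimes s'$. If $(i,j)=(k,l)$, then $\la L_0\xi,L_0\xi'\ra=\la s,s'\ra$. If the two pairs share exactly one index, then $\la L_0\xi,L_0\xi'\ra=0$. In both cases the value is $\la\xi,\xi'\ra$, and $\xi\wedge\xi'=0$. If $i,j,k,l$ are distinct, then $\la\xi,\xi'\ra=0$ and
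\[
\la L_0\xi,L_0\xi'\ra=-\Big(\frac1h\sum_t\varepsilon_{ti}\varepsilon_{tj}\varepsilon_{tk}\varepsilon_{tl}\Big)\la s,\gamma_i\gamma_j\gamma_k\gamma_ls'\ra .
\]
The first factor is symmetric in $i,j,k,l$ and the second is alternating. We may therefore take this expression as the definition of $\Phi_0(e_i\wedge e_j\wedge e_k\wedge e_l\otimes s\otimes s')$.
\end{proof}

From now on $V=\R^{n+1}$. We call a linear map $L:\Lambda^2V\otimes S\to\R^r\otimes S$ \emph{admissible} if there is a linear functional $\Phi$ on $\Lambda^4V\otimes S\otimes S$ with
\begin{equation}\label{eq:adm}
\la L\xi,L\xi'\ra=\la\xi,\xi'\ra+\Phi(\xi\wedge\xi')\qquad\text{for all }\xi,\xi'.
\end{equation}
For $S=\R$ these are the admissible pairings of \cite{CG}. We use two admissible maps.

\begin{itemize}
\item The map $L_V$ given by Lemma \ref{lem:alg} with $W=V$. It has $r=h(n+1)-1$.
\item For a unit vector $a\in V$, apply Lemma \ref{lem:alg} to $W=a^\perp$. Let $\pi$ be the orthogonal projection $\Lambda^*V\to\Lambda^*W$, and put
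\[
L_a\xi=(\iota_a\xi,\ L_0\pi\xi)\in(W\oplus\R^{h(n)-1})\otimes S .
\]
Since $\la\xi,\xi'\ra=\la\iota_a\xi,\iota_a\xi'\ra+\la\pi\xi,\pi\xi'\ra$, this map is admissible with $\Phi=\Phi_0\circ\pi$. It has $r=n+h(n)-1$.
\end{itemize}

\begin{rmk}
An admissible map is isometric on $(a\wedge V)\otimes S$, so $r\ge n$. Thus the order of growth of $\rho(n)$ is the best that a fixed admissible map can give.
\end{rmk}

\section{Test functions and the dimension count}\label{sec:test}

Let $M^n\to V/\Gamma$ be as in Theorem \ref{thm:main}, where $\Gamma$ is a lattice. Let $M'=M$ if $M$ is two-sided. Otherwise let $M'$ be the connected two-sided double cover. Let $N:M'\to V$ be a unit normal. Write $D$ for the flat derivative, $\nabla$ for the Levi-Civita connection of $M'$, and $AX=-D_XN$ for the shape operator. Normal variations of $M$ are functions on $M'$, which in the one-sided case must be odd under the deck involution. The index and nullity of $M$ are those of
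\[
Q(u,v)=\int_{M'}\big(\la\nabla u,\nabla v\ra-|A|^2uv\big)=-\int_{M'}vJu,\qquad J=\Delta+|A|^2,
\]
on normal variations. The operator $J$ acts componentwise on vector-valued functions. Minimal hypersurfaces of flat space are real analytic, and so are their harmonic forms.

We identify forms on $M'$ with tangential multivectors in $\Lambda^*V$. Thus $d\zeta=\sum e_i\wedge\nabla_{e_i}\zeta$ for a local orthonormal tangent frame $e_i$. Let $\cH$ be the space of harmonic one-forms of $M$, pulled back to $M'$, so that $\dim\cH=b_1(M)$. For $\omega\in\cH$, the endomorphism $T=\nabla\omega$ is symmetric and trace-free. By the Codazzi equation,
\begin{equation}\label{eq:dA}
d(A\omega)=\sum_ie_i\wedge ATe_i=-\sum_iAe_i\wedge Te_i .
\end{equation}
This vanishes exactly when $AT$ is symmetric. We set
\[
\cK=\{\omega\in\cH: d(A\omega)=0\}=\{\omega\in\cH:[A,\nabla\omega]=0\}.
\]
Part (a) of the next lemma is \cite[Proposition 3]{ACS}.

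\begin{lem}\label{lem:id}
\textup{(a)} If $\omega\in\cH$, then $J(N\wedge\omega)=2\,d(A\omega)$.

\textup{(b)} Let $\zeta$ be a $p$-form on $M'$ with values in a fixed vector space $Z$, and let $\Psi$ be a linear functional on $\Lambda^{p+2}V\otimes Z$. Define a tangent field $Y$ by $\la Y,v\ra=\Psi(N\wedge v\wedge\zeta)$. Then $\dv Y=\Psi(N\wedge d\zeta)$.
\end{lem}

\begin{proof}
We compute at a point where $\nabla e_i=0$.

(a) We have $\Delta N=-|A|^2N$ and $D_{e_i}\omega=Te_i+\la Ae_i,\omega\ra N$. The Bochner and Gauss formulas give $\sum\nabla_{e_i}\nabla_{e_i}\omega=-A^2\omega$. So the Laplacian of the $V$-valued function $\omega$ has tangential part $-2A^2\omega$. Therefore
\[
J(N\wedge\omega)=-2N\wedge A^2\omega-2\sum_iAe_i\wedge\big(Te_i+\la Ae_i,\omega\ra N\big)=-2\sum_iAe_i\wedge Te_i,
\]
and \eqref{eq:dA} applies.

(b) The normal parts of $D_{e_i}e_i$ and $D_{e_i}\zeta$ vanish after wedging with $N$. Hence
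\[
\dv Y=\sum_i\Psi\big(-Ae_i\wedge e_i\wedge\zeta+N\wedge e_i\wedge\nabla_{e_i}\zeta\big),
\]
and $\sum Ae_i\wedge e_i=0$ because $A$ is symmetric.
\end{proof}

Now let $L$ be admissible. For $\omega\in\cH\otimes S$ put
\[
\alpha=A\omega,\qquad\beta=d\alpha,\qquad u^\omega=L(N\wedge\omega):M'\to\R^r\otimes S .
\]
The $r\dim S$ components $u^\omega_j$ of $u^\omega$ in an orthonormal basis are normal variations: in the one-sided case $N$ is odd and $\omega$ is even. By Lemma \ref{lem:id}(a),
\begin{equation}\label{eq:Ju}
Ju^\omega=2L\beta .
\end{equation}

\begin{prop}\label{prop:zero}
For every $\omega\in\cH\otimes S$ we have $|u^\omega|=|\omega|$ and $\sum_jQ(u^\omega_j,u^\omega_j)=0$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:adm} and $N\wedge N=0$. Since $\beta$ is tangential, $\la N\wedge\omega,\beta\ra=0$. Using \eqref{eq:adm}, \eqref{eq:Ju} and $d\omega=0$, we get
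\[
\la u^\omega,Ju^\omega\ra=2\Phi(N\wedge\omega\wedge\beta)=-2\Phi\big(N\wedge d(\omega\wedge\alpha)\big).
\]
By Lemma \ref{lem:id}(b) this is a divergence, so its integral is zero.
\end{proof}

For large $n$ the map $L$ has a large kernel, and $L\beta=0$ does not imply $\beta=0$ pointwise. For $L=L_a$ the implication holds globally.

\begin{prop}\label{prop:rigid}
Let $a\in V$ be a unit vector such that $N_a=\la N,a\ra$ is not identically zero. If $\omega\in\cH\otimes S$ and $L_a\beta\equiv0$, then $\beta\equiv0$.
\end{prop}

\begin{proof}
By the definition of $L_a$ and by \eqref{eq:adm}, at every point we have
\[
\iota_a\beta=0,\qquad \Phi(\xi\wedge\beta)=-\la\xi,\beta\ra\quad\text{for all }\xi\in\Lambda^2V\otimes S .
\]
Let $\Psi=\Phi\circ\iota_a$, a linear functional on $\Lambda^5V\otimes S\otimes S$. For any tangential $S$-valued two-form $\theta$,
\begin{equation}\label{eq:psi}
\Psi(N\wedge\theta\wedge\beta)=\Phi\big((N_a\theta-N\wedge\iota_a\theta)\wedge\beta\big)=-N_a\la\theta,\beta\ra,
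\end{equation}
because $N\wedge\iota_a\theta$ is orthogonal to the tangential form $\beta$.

Define a smooth tangent field $Y$ by $\la Y,v\ra=\la v\wedge\alpha,\beta\ra$. Apply Lemma \ref{lem:id}(b) to $\zeta=\alpha\wedge\beta$, for which $d\zeta=\beta\wedge\beta$. By \eqref{eq:psi} with $\theta=v\wedge\alpha$ and with $\theta=\beta$, the result is
\[
\dv(N_aY)=N_a|\beta|^2 .
\]
The zero set of the analytic function $N_a$ has measure zero. So the Lipschitz field $|N_a|Y$ has divergence $|N_a||\beta|^2$ almost everywhere. Integrating over $M'$ gives $\int|N_a||\beta|^2=0$, and hence $\beta\equiv0$.
\end{proof}

\begin{prop}\label{prop:count}
We have $\dim\cH\le\rho(n)\ind(M)+\dim\cK$, and \eqref{eq:null} holds.
\end{prop}

\begin{proof}
Let $I=\ind(M)$, and let $\cU$ be an $I$-dimensional space of normal variations on which $Q$ is negative definite. The space of all normal variations is the direct sum of $\cU$ and its $Q$-orthogonal complement $\cU^\perp$, and $Q\ge0$ on $\cU^\perp$. For an admissible $L$ put
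\[
\mathcal Z=\{\omega\in\cH\otimes S:\ u_j^\omega\in\cU^\perp\text{ for all }j\}.
\]
This space is defined by $rI\dim S$ linear equations, so
\begin{equation}\label{eq:dimZ}
\dim\mathcal Z\ge(\dim\cH-rI)\dim S .
\end{equation}
Let $\omega\in\mathcal Z$. The numbers $Q(u_j^\omega,u_j^\omega)$ are nonnegative, so they all vanish by Proposition \ref{prop:zero}. By the Cauchy--Schwarz inequality, $Q(u^\omega_j,\cdot)$ vanishes on $\cU^\perp$. It also vanishes on $\cU$. Hence $Ju^\omega=0$, and $L\beta=0$ by \eqref{eq:Ju}.

If $n\ne3$, take $L=L_a$, where $a$ is a value of $N$. Then $r=\rho(n)$, and $\beta=0$ by Proposition \ref{prop:rigid}. If $n=3$, take $L=L_V$, so that $r=3=\rho(3)$. In this case $\beta\wedge\beta$ is a four-form on a three-manifold, so \eqref{eq:adm} gives $|\beta|^2=|L\beta|^2=0$. In both cases $\mathcal Z\subset\cK\otimes S$. Dividing \eqref{eq:dimZ} by $\dim S$ proves the first claim.

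For \eqref{eq:null}, take $L=L_V$ in any dimension. The map $\omega\mapsto u^\omega$ is injective, and for $\omega\in\mathcal Z$ each $u_j^\omega$ is a Jacobi field. So $\dim\mathcal Z\le r\nul(M)\dim S$. Together with \eqref{eq:dimZ}, this gives \eqref{eq:null}.
\end{proof}

Theorem \ref{thm:main} follows from Proposition \ref{prop:count} and Proposition \ref{prop:K} below.

\section{The dimension of $\cK$}\label{sec:kernel}

\begin{prop}\label{prop:K}
$\dim\cK\le2n-1$.
\end{prop}

Replacing $M$ by $M'$ can only enlarge $\cK$, so we assume that $M$ is two-sided. We work on the universal cover $\widetilde M$, with the lifted immersion $x:\widetilde M\to V$. Fix a nonempty connected open set $\Omega\subset\widetilde M$ on which the principal curvatures have constant multiplicities, and each is either identically zero or nowhere zero. For $\omega\in\cK$ write $\omega=df$ on $\widetilde M$. Then $T=\nabla\omega=\Hess f$ preserves the eigenspaces of $A$.

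\begin{lem}\label{lem:scalar}
If $\omega\in\cK$, then on $\Omega$ the endomorphism $T$ acts as a scalar on each eigenspace of $A$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:K}, assuming Lemma \ref{lem:scalar}]
Fix $p\in\Omega$, a smooth orthonormal eigenframe $e_i$ of $A$ near $p$, and normal coordinates $y$ with $\partial_i=e_i$ at $p$. For every $\omega\in\cK$, the tensor $T$ is diagonal in this frame and trace-free. So the pair $(\omega(p),T(p))$ lies in a space of dimension $2n-1$.

Suppose that this pair vanishes and $\omega\neq0$. By analyticity, $f-f(p)$ has a nonzero leading homogeneous Taylor term $f_d$, of degree $d\ge3$. We have
\[
\Hess f(e_i,e_j)=\partial_i\partial_jf_d+O(|y|^{d-1}).
\]
Thus $\partial_i\partial_jf_d=0$ for $i\ne j$, which gives $f_d=\sum c_iy_i^d$. The trace condition gives $\sum c_iy_i^{d-2}=0$. So all $c_i$ vanish, a contradiction.
\end{proof}

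The rest of this section proves Lemma \ref{lem:scalar}. The proof has to be global. On the product of a minimal surface with an open subset of $\R^2$, the Hessian of every harmonic function of the second factor commutes with $A$.

Let $\kappa$ be a principal curvature of multiplicity $m\ge2$ on $\Omega$. Let $E$ be its eigenbundle and $F=E^\perp$. Let $C$ be the trace-free part of the bilinear form $\la T\cdot,\cdot\ra$ on $E$. We must show that $C=0$.

We use the following standard consequences of the Codazzi equation, valid wherever $\kappa$ has constant multiplicity $m\geq2$ \cite[Chapter 2]{CR}. The bundle $E$ is integrable and $\kappa$ is constant on its leaves. The immersion $x$ maps each leaf onto an open subset of an affine $m$-plane if $\kappa\equiv0$, and of a round $m$-sphere if $\kappa\ne0$.

Let $\Sigma$ be such a plane or sphere. The local inverse of $x$ on the leaf extends to an analytic map
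\begin{equation}\label{eq:lift}
\sigma:\Sigma\to\widetilde M,\qquad x\circ\sigma=\mathrm{id}.
\end{equation}
To see this, suppose that $\sigma$ has been continued along a smooth path in $\Sigma$, except at its endpoint. The lifted path has finite length, so it converges to some $q\in\widetilde M$. A neighbourhood of $q$ is embedded by $x$ as the zero set of an analytic function on a small ball centred at $x(q)$. This function vanishes on an open subset of the connected intersection of $\Sigma$ with the ball, and hence on all of it. So $\sigma$ continues to the endpoint. Since $\Sigma$ is simply connected, \eqref{eq:lift} follows.

\subsection{The case $\kappa\equiv0$}
Let $p\in\Omega$. By analyticity, $N\equiv N(p)$ on the lift \eqref{eq:lift} of the plane $x(p)+E_p$. The closure of the image of this plane in $V/\Gamma$ is the image of $x(p)+U_p$, where $U_p\supset E_p$ is a subspace spanned by lattice vectors. Since $M$ is compact, every point of $x(p)+U_p$ is congruent modulo $\Gamma$ to a point $x(q)$ with $N(q)=N(p)$. Such a $q$ is a critical point of $\la x,N(p)\ra$. By Sard's theorem and the countability of $\Gamma$, the values of $\la\cdot,N(p)\ra$ on $x(p)+U_p$ form a null set. Hence $N(p)\perp U_p$.

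There are only countably many possible subspaces $U_p$, so $U_p$ equals a fixed $U$ on a set of positive measure. By analyticity, $N\perp U$ everywhere. Thus the vectors of $U$ are parallel tangent fields on $M$ and lie in $\ker A$. Since $\dim U\ge m$, we have $E=U$ on $\Omega$. Harmonic forms on a closed manifold are invariant under Killing fields, so $\nabla_u\omega=\mathcal L_u\omega=0$ for $u\in U$. Hence $C=0$.

\subsection{The case $\kappa\ne0$}
Here $u,v$ denote sections of $E$, and $X,Y,Z$ denote sections of $F$. Tensors on $E$ or $F$ are differentiated with the projected connections. Put
\[
B=(\kappa-A)|_F,\qquad\Lambda_uX=(\nabla_Xu)^F .
\]
The endomorphism $B$ is invertible, and $\tr B=n\kappa$ by minimality. The Codazzi equations $\la(\nabla_uA)v,X\ra=\la(\nabla_XA)u,v\ra$ and $\la(\nabla_uA)X,Y\ra=\la(\nabla_XA)u,Y\ra$ give
\begin{equation}\label{eq:cod}
(\nabla_uv)^F=\la u,v\ra\eta,\quad\text{where }\eta=B^{-1}\nabla\kappa,\qquad\text{and}\qquad\nabla_uB=-B\Lambda_u .
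\end{equation}

Suppose that $C\not\equiv0$ on $\Omega$. We will show that $x(\widetilde M)$ has an infinitesimal rotational symmetry, and that this contradicts periodicity.

\medskip\noindent
\textbf{Step 1.} \emph{Along a leaf, in a parallel orthonormal frame of $F$, the matrix of $B^{-1}$ is an affine function $P(x)$. It is invertible on the whole sphere $\Sigma$, and $\kappa$ has multiplicity exactly $m$ along $\sigma(\Sigma)$.}

In a foliated chart, $\kappa$ and $z=\kappa x+N$ depend only on the transverse coordinates $y^i$. Denote their partial derivatives by subscripts, and let $X_i$ be the sections of $F$ with $X_iy^j=\delta_i^j$. Differentiating $z$ gives
\[
W_i:=BX_i=z_i-\kappa_ix .
\]
Since $D_uW_i=-\kappa_iu\perp F$, the $W_i$ form a frame of $F$ that is parallel along the leaves. Differentiating $\la N,W_j\ra=0$ along $X_i$ and using $AX_i=\kappa X_i-W_i$, we get
\[
\kappa\la B^{-1}W_i,W_j\ra=\la W_i,W_j\ra+\la N,z_{ij}\ra-\kappa_{ij}\la N,x\ra .
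\]
On a leaf, $\la W_i,W_j\ra$ is constant, $N=z-\kappa x$, and $\kappa\la N,x\ra=\la N,z\ra-1$. So the right side is affine in $x$.

On an open subset of $\Sigma$ we have $\det(s-A\circ\sigma)=(s-\kappa)^mq(s)$, where $q$ is a polynomial in $s$ with $q(\kappa)\det P=1$. By analyticity, the factorization and this identity hold on all of $\Sigma$. This proves Step 1. Analyticity also gives
\begin{equation}\label{eq:trP}
\tr P^{-1}=n\kappa\quad\text{on }\Sigma .
\end{equation}

\medskip\noindent
\textbf{Step 2.} \emph{On some nonempty open subset of $\Omega$ there is a smooth function $\varphi$ with $d\varphi\ne0$ and $d\varphi(F)=0$.}

Take a sphere $\sigma(\Sigma)$ through a point of $\Omega$ where $C\ne0$. By Step 1, on a connected neighbourhood of $\sigma(\Sigma)$ the $m$ eigenvalues of $A$ close to $\kappa$ are separated from the others. Their eigenspaces span an analytic bundle. The trace-free part of $A$ on this bundle vanishes on an open set, and hence identically. So $\kappa$ and $E$ extend to this neighbourhood, and $\sigma(\Sigma)$ is a compact simply connected leaf. By Reeb stability, a smaller neighbourhood is a product $\Sigma\times\mathbb D$, with $\mathbb D$ a ball, whose fibres are leaves. Each fibre is isometric under $x$ to a round sphere. Lifting a path in $\mathbb D$ to curves tangent to $F$ gives a diffeomorphism $\psi$ between two fibres, which we call a \emph{transport}.

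The Ricci identity and the Gauss equation give
\[
\la(\nabla_XT)u,v\ra=\la(\nabla_uT)v,X\ra-\kappa\la AX,\omega\ra\la u,v\ra .
\]
Since $T$ preserves $E$ and $F$, \eqref{eq:cod} gives
\[
\la(\nabla_uT)v,X\ra=\la\eta,X\ra\la Tu,v\ra-\la\eta,TX\ra\la u,v\ra .
\]
Taking trace-free parts in $(u,v)$, we obtain $\nabla_XC=\la\eta,X\ra C$. If $X$ is the lift of a vector field on $\mathbb D$, then $[X,u]=(\nabla_Xu)^E+\la\eta,X\ra u$. Writing $g$ for the metric of the fibres, we get $\mathcal L_Xg=-2\la\eta,X\ra g$ and $\mathcal L_XC=-\la\eta,X\ra C$. Hence for each transport $\psi$ there is a function $\lambda>0$ with
\begin{equation}\label{eq:transport}
\psi^*g=\lambda^2g,\qquad\psi^*C=\lambda C,\qquad|C|\circ\psi=\lambda^{-1}|C| .
\end{equation}

Let $\Hess^\circ$ be the trace-free Hessian of a fibre. Its kernel consists of the affine functions on that sphere, and $C=\Hess^\circ f$ by \eqref{eq:cod}. A conformal diffeomorphism of round spheres of dimension $m\ge2$ is a M\"obius map, so $\lambda^{-1}$ is affine. For a function $w$ on the target fibre put $\psi^\sharp w=\lambda^{-1}\,w\circ\psi$. The formula for the Hessian under a conformal change gives
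\[
\Hess^\circ(\psi^\sharp w)=\lambda^{-1}\psi^*\Hess^\circ w+(w\circ\psi)\Hess^\circ(\lambda^{-1})=\lambda^{-1}\psi^*\Hess^\circ w .
\]
So $\psi^\sharp$ maps the affine functions onto the affine functions, and $\psi^\sharp f-f$ is affine. By \eqref{eq:transport}, $\psi^\sharp$ also preserves the fibrewise inner product
\[
(w_1,w_2)\mapsto\int w_1w_2\,|C|^{m+2}.
\]
This inner product is positive definite, because on each fibre $C$ is analytic and not identically zero.

On each fibre let $f^\perp$ be the component of $f$ orthogonal to the affine functions. Then $\psi^\sharp f^\perp=f^\perp$, so $\varphi=|C|f^\perp$ is invariant under all transports. It follows that $\varphi$ is smooth where $C\ne0$, and that $d\varphi(F)=0$ there. On $\sigma(\Sigma)$ the function $\varphi^2$ is analytic. It is not identically zero, since $\Hess^\circ f^\perp=C$. It has a zero, since $f^\perp$ is orthogonal to the constants. So $d(\varphi^2)\ne0$ on a dense subset of $\sigma(\Sigma)$, and this proves Step 2.

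\medskip\noindent
\textbf{Step 3.} \emph{Let $e=\nabla\varphi/|\nabla\varphi|$, a section of $E$. On a nonempty open set, $D_Xe=0$ for all $X\in F$.}

For $w$ tangent to a level set of $\varphi$ we have $\la Aw,e\ra=0$, so $D_we=\nabla_we$ is tangent to the level set. Thus $e$ is a parallel normal field of the level set, viewed as a submanifold of $V$. Therefore $w\mapsto\nabla_we$ is a symmetric Codazzi tensor on the level set. By \eqref{eq:cod} it preserves $E\cap e^\perp$, so it also preserves $F$. With $\Lambda=\Lambda_e$, we conclude that $D_Xe=\Lambda X$, that $\Lambda$ is symmetric, and that $\la(\nabla_X\Lambda)Y,Z\ra$ is totally symmetric.

Shrink the open set so that the eigenvalues of $\Lambda$ have constant multiplicities, and each is identically zero or nowhere zero. Let $G_t$ be the eigenbundle of the eigenvalue $t$, and let $G_0=\ker\Lambda$. Total symmetry gives
\begin{equation}\label{eq:G}
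(t-s)\la\nabla_XY,Z\ra=Z(t)\la X,Y\ra\qquad(X,Y\in G_t,\ Z\in G_s,\ s\ne t).
\end{equation}
We claim that
\begin{equation}\label{eq:sum}
\text{each $G_t$ is $B$-invariant, and }\ \tr(B|_{G_t})=0\ \text{ if }t\ne0 .
\end{equation}

To prove this, fix a point and follow the integral curve of $e$ through it. By \eqref{eq:cod}, $P'=\Lambda P$ along the curve. Since $P$, $P'$ and $\Lambda$ are symmetric, they commute. Write $P=\sum p_l\Pi_l$, with distinct eigenvalues $p_l$ and spectral projections $\Pi_l$ of constant rank $m_l$. For $j\ne l$ we have
\[
0=\Pi_jP'\Pi_l=(p_l-p_j)\Pi_j\Pi_l'\Pi_l,
\]
so the $\Pi_l$ are constant along the curve. Extend $p_l$ as the affine function $\tr(P\Pi_l)/m_l$. The affine identity $P=\sum p_l\Pi_l$ then holds on the osculating plane of the curve at the chosen point. This plane meets $\Sigma$ in a circle tangent to $e$, which we parametrize by $|\zeta|=1$, $\zeta\in\mathbb C$.

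On this circle $p_l=a_l+b_l\zeta+\bar b_l\zeta^{-1}$ with $a_l\in\R$, and $p_l$ has no zero on the circle by Step 1. If $p_l$ is nonconstant, it therefore has two distinct zeros $\zeta_0$ and $1/\bar\zeta_0$ in $\mathbb C\setminus\{0\}$. Either zero determines $p_l$ up to a constant factor. Group the nonconstant $p_l$ into classes of proportional functions. Different classes have no common zero. The sum of $m_l/p_l$ over the class of a function $p$ is a constant multiple of $1/p$. By \eqref{eq:trP}, the full sum $\sum m_l/p_l$ is constant and so has no poles. Hence the sum over each class is zero.

At the chosen point, $\Lambda=\sum(e(p_l)/p_l)\Pi_l$ and $B=\sum p_l^{-1}\Pi_l$. The number $e(p_l)/p_l$ is the same throughout a class, and it is zero if $p_l$ is constant on the circle. This proves \eqref{eq:sum}.

Now suppose that $\Lambda$ has an eigenvalue $t\ne0$, and let $d_0=\operatorname{rank}G_0<n$. By \eqref{eq:sum}, $\tr(B|_{G_0})=n\kappa$, that is, $\tr(A|_{G_0})=(d_0-n)\kappa$. Let $Z$ be a section of $F\cap G_0^\perp$, and let $Y_i$ be an orthonormal frame of $G_0$. Since $G_0$ is $A$-invariant, the Codazzi equation gives
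\[
(d_0-n)Z(\kappa)=\sum_i\la(\nabla_{Y_i}A)Y_i,Z\ra=\sum_i\big(\la\nabla_{Y_i}(AY_i),Z\ra-\la\nabla_{Y_i}Y_i,AZ\ra\big).
\]
The right side vanishes by \eqref{eq:G} applied to the eigenvalue $0$. So $\nabla\kappa\in G_0$, and hence $\eta\in G_0$.

Write $\nabla_ee=\eta+v$ with $v\in E$, and let $X$ be a unit section of $G_t$. Since $\eta\perp X$, \eqref{eq:cod} shows that $\nabla_eX\in F$, and \eqref{eq:G} gives $\la\nabla_X\eta,X\ra=-\eta(t)/t$. The Gauss equation now yields
\begin{align*}
\kappa\la AX,X\ra&=\la\nabla_X\nabla_ee-\nabla_e\nabla_Xe-\nabla_{[X,e]}e,\,X\ra\\
&=\la\nabla_X(\eta+v)-\nabla_e(tX)-\Lambda(tX-\nabla_eX),\,X\ra\\
&=\la\Lambda_vX,X\ra-\mu ,
\end{align*}
where $\mu=\eta(t)/t+e(t)+t^2$ does not depend on $X$. At a point, let $X$ run through an orthonormal eigenbasis of $B|_{G_t}$. Multiply each identity by the corresponding eigenvalue of $B$ and sum. Using $B\Lambda_v=-\nabla_vB$ and \eqref{eq:sum}, we obtain
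\[
\kappa\tr(AB|_{G_t})=-v\big(\tr(B|_{G_t})\big)-\mu\tr(B|_{G_t})=0 .
\]
But $A=\kappa-B$ on $F$, so the left side equals $-\kappa\tr(B^2|_{G_t})$, which is not zero. This contradiction shows that $\Lambda=0$, and Step 3 follows.

\medskip\noindent
\textbf{Step 4.} \emph{Contradiction with periodicity.}

Work in a foliated chart on which Step 3 holds. An integral curve of $e$ lies on a sphere, so it contains points $q_1,q_2$ at which the vectors $w_i=e(q_i)\in V$ are linearly independent. The map $c=x+N/\kappa$ is constant on the leaves, and the image of $dc$ is orthogonal to $E$. Along a curve that starts at $q_i$ and is tangent to $F$ we have $e\equiv w_i$, so $\la c,w_i\ra$ is constant along it. Such curves reach all nearby leaves. Place the origin of $V$ at $c(q_1)=c(q_2)$. Then on an open set $\la c,w_i\ra=0$, that is, $\la N,w_i\ra=-\kappa\la x,w_i\ra$ for $i=1,2$. Therefore
\[
\la N,w_1\ra\la x,w_2\ra-\la N,w_2\ra\la x,w_1\ra=0
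\]
on an open set, and by analyticity on all of $\widetilde M$.

A deck transformation preserves $N$ and changes $x$ by a constant vector $\tau$. So the vector $w=\la\tau,w_2\ra w_1-\la\tau,w_1\ra w_2$ satisfies $\la N,w\ra\equiv0$. Thus $w$ is everywhere tangent and $Aw=0$. At $q_i$ we have $Aw_i=\kappa w_i$ with $\kappa\neq0$, so $w\perp w_1,w_2$. Hence $w=0$, and in particular $\la\tau,w_1\ra=0$. As this holds for every deck transformation, the harmonic function $\la x,w_1\ra$ descends to the closed manifold $M$ and is constant. But its derivative at $q_1$ in the direction $w_1$ equals $1$.

This contradiction proves Lemma \ref{lem:scalar}, and completes the proofs of Proposition \ref{prop:K} and Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:eucl}}

A hypersurface $M$ as in Theorem \ref{thm:eucl} is regular at infinity. It is two-sided, has finite index and Euclidean volume growth, and $|A|$ is bounded. Let $\cH_0$ be the space of closed and coclosed one-forms on $M$ with $|\nabla^\ell\omega|=O(|x|^{1-n-\ell})$ for $\ell\geq0$. We use two results of Chodosh and Gianocca \cite[Lemma 5.2 and Proposition 8.1]{CG}, which are also restated in \cite[Section 3]{JLi}:
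\begin{enumerate}
\item[(i)] $\dim\cH_0\ge b_1(M)+k-1$;
\item[(ii)] the space of $\omega\in\cH_0$ with $J(N\wedge\omega)=0$ is one-dimensional.
\end{enumerate}

Let $\cH\subset\cH_0$ be a subspace of dimension $b_1(M)+k-1$, and define $\cK$ as in Section \ref{sec:test}. By (ii) and Lemma \ref{lem:id}(a), whose proof is local, $\dim\cK\le1$.

For $\omega\in\cH\otimes S$, both $\omega$ and $\nabla\omega$ lie in $L^2$, since $n\ge3$. Hence $u^\omega\in W^{1,2}$ and $\alpha,\beta,Ju^\omega\in L^2$. The vector fields whose divergences are integrated in Propositions \ref{prop:zero} and \ref{prop:rigid} are bounded by constant multiples of $|u^\omega||\nabla u^\omega|$, $|\omega||\alpha|$ and $|\alpha||\beta|$. These fields and their divergences are integrable. Using cutoff functions whose gradients tend uniformly to zero, we see that the divergences integrate to zero. So both propositions hold on $M$.

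The form $Q$ is continuous on $W^{1,2}(M)$, in which $C_c^\infty(M)$ is dense, so its index on $W^{1,2}(M)$ is $\ind(M)$. The proof of the first claim of Proposition \ref{prop:count} therefore applies, and gives
\[
b_1(M)+k-1\le\rho(n)\ind(M)+1 .
\]
This is Theorem \ref{thm:eucl}. \qed

\end{document}
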